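```latex
\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Rw}{\mathcal R_{\rm w}}
\newcommand{\Rs}{\mathcal R_{\rm s}}
\newcommand{\Zg}{Z^{(\gamma)}}
\newcommand{\set}[1]{\llbracket 1,#1\rrbracket}
\allowdisplaybreaks

\begin{document}
\title{Strong Secrecy Is Not Free in Memoryless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Motivated by the secure delivery of data stored at several terminals, we ask whether weak and strong secrecy always give the same capacity region in a discrete memoryless network. They do, for every topology, if each confidential message originates at a single terminal. In general they do not. Both regions are determined for a degraded broadcast channel in which one receiver already holds the confidential message. In a binary erasure example the sum capacity falls from $1$ to $1/2$, and with more receivers the ratio is unbounded. When some output of the eavesdropper is reachable from every input, the transition occurs at a leakage of order $\sqrt n$. The outer bound also settles a conjecture of Bloch and Laneman: capacity-based wiretap codes cannot provide strong secrecy at any positive rate, except on an explicit class of channels, which contains counterexamples.
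\end{abstract}

\section{Introduction}

We study whether the capacity region of a memoryless network depends on how secrecy is measured. Weak secrecy allows a code of length $n$ to leak $o(n)$ bits, while strong secrecy requires the leakage to tend to zero. On the wiretap channel~\cite{Wyner,CK} the two criteria give the same capacity~\cite{Csiszar,MW}, and it has become customary to say that strong secrecy comes for free. For networks this has been checked one model at a time. We know of no earlier general theorem, and of no earlier discrete memoryless network in which the two capacity regions differ. This paper provides both.

Our starting point is the work of ZivariFard, Bloch and Nosratinia~\cite{ZBN} on secure multicast from two transmitters. They obtain weak secrecy from an entropy bound in the style of Chia and El~Gamal~\cite{Chia}, and strong secrecy from the output statistics of random binning (OSRB)~\cite{OSRB}, with every transmitter binning on its own. Their strong secrecy inner bound turns out to contain their weak one. In Section~\ref{sec:free} we apply this separate binning to the messages of an arbitrary weakly secure code. It shows that the two \emph{capacity} regions coincide in every network whose confidential messages each have one origin.

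The argument needs a little randomness that is known to all holders of a message. Sections~\ref{sec:weak}--\ref{sec:strong} show that without it the conclusion is false. We consider a receiver that already holds the confidential message and has the same channel as the eavesdropper. A weakly secure code can serve this receiver just below the decoding threshold, where about $\sqrt n$ bits leak. Under strong secrecy, each output $Z_i$ of the eavesdropper must be nearly independent of the confidential message \emph{given all the other outputs}. Taking those other outputs as an auxiliary variable gives a smaller outer bound, which an OSRB scheme attains for every degraded channel. The separation carries over to individual secrecy with receiver side information, and to the two-multicast channel with a replicated message.

The closest earlier work is the following. Maurer and Wolf~\cite{MW} strengthen a weakly secure point-to-point scheme by repetition, error correction and privacy amplification, and Theorem~\ref{th:free} adapts their plan to networks. Strong secrecy has been treated separately for multiple-access~\cite{YA,WB}, compound~\cite{BBS} and two-way~\cite{PB,HC} wiretap channels. Broadcasting with receiver side information under individual secrecy is studied in~\cite{CKS,MSB}. Luzzi and Bloch~\cite{LB} and Bloch and Laneman~\cite{BL} considered \emph{capacity-based} wiretap codes, whose dummy message has rate close to the eavesdropper's capacity and can be decoded by an eavesdropper who is told the secret. They proved that random codes of this type fail to give strong secrecy on symmetric channels, and it is conjectured in~\cite{BL} that the same holds for all such codes and all channels. Their result limits one code ensemble and leaves capacity unchanged. In our model a receiver forces this structure on every code.

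\section{Preliminaries}

All alphabets are finite and logarithms are binary. We write $h$ for the binary entropy function, $\|\cdot\|$ for total variation distance, and $\set M$ for $\{1,\dots,M\}$. The vector $Z^n$ without its $i$th coordinate is $Z_{-i}$. Two inputs of a channel are \emph{confusable} if some output has positive probability under both.

\begin{definition}
A \emph{network} consists of finitely many nodes joined by a memoryless channel, with a possibly trivial input and output at each node. Each of $J$ messages has a nonempty set of \emph{holders} and a set of \emph{destinations}. A code of length $n$ consists of:
\begin{enumerate}[i)]
\item message sets $\set{M_j}$, on which $W_1,\dots,W_J$ are independent and uniform;
\item an encoder at each node, which chooses every input from the messages the node holds, its past outputs and its private randomness;
\item a decoder at each node, which estimates the messages destined to it from the same information at the end of the block.
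\end{enumerate}
The probability that some estimate is wrong is denoted by $P_e$.
\end{definition}

\begin{definition}
A \emph{secrecy constraint} is given by disjoint sets $\mathcal S,\mathcal G$ of message indices and an observation $Z$ that is a fixed function of the channel inputs and outputs. Its \emph{leakage} is $I(W_{\mathcal S};Z^n,W_{\mathcal G})$, and the messages in $\mathcal S$ are called \emph{confidential}. Given finitely many constraints, $(R_1,\dots,R_J)$ is achievable under \emph{weak secrecy} if some sequence of codes has $\frac1n\log M_j\to R_j$, $P_e\to0$, and all leakages $o(n)$. It is achievable under \emph{strong secrecy} if moreover all leakages tend to zero. The capacity regions $\mathcal C_{\rm w}\supseteq\mathcal C_{\rm s}$ are the closures of the achievable sets.
\end{definition}

\section{Networks with Equal Capacity Regions}
\label{sec:free}

We begin with a one-shot form of the OSRB theorem~\cite{OSRB}. Sources that are binned separately give jointly secret indices, provided that every subset of them retains enough uncertainty. The single-source bound is due to Hayashi~\cite{Hayashi11}.

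\begin{lemma}
\label{lem:bin}
Let $\phi_1,\dots,\phi_J$ be independent random maps, independent of $(A_1,\dots,A_J,B)$. Suppose that $\phi_j$ takes values in a set of size $N_j$ and that $\Prob(\phi_j(a)=\phi_j(a'))\le1/N_j$ for $a\ne a'$. Put $W_j=\phi_j(A_j)$ and $N_{\mathcal I}=\prod_{j\in\mathcal I}N_j$. For $0<\theta\le1$,
\begin{equation}
\label{eq:bin}
\sum_j\log N_j-H(W_1,\dots,W_J|B,\phi)\le\frac1{\theta\ln2}\sum_{\mathcal I\ne\emptyset}N_{\mathcal I}^\the\,\Ex\big[p(A_{\mathcal I}|B)^\theta\big].
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:lemmas}.

\begin{theorem}
\label{th:free}
If every confidential message has exactly one holder, then $\mathcal C_{\rm s}=\mathcal C_{\rm w}$. For arbitrary holders and any $\rho>0$, the region $\mathcal C_{\rm w}$ becomes achievable under strong secrecy once the holders of each confidential message share a secret key of rate $\rho$.
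\end{theorem}

The proof, given in Appendix~\ref{app:free}, treats the weakly secure code as a black box, so the capacity region need not be known. The first statement applies in particular to:
\begin{itemize}
\item the two-multicast channel of~\cite{ZBN}, and multiple-access and finite compound wiretap channels;
\item broadcast and interference channels with confidential messages;
\item relay and two-way networks with adaptive encoders;
\item individual secrecy constraints, under which one message may serve as a key for another.
\end{itemize}

\section{The Side-Information Model under Weak Secrecy}
\label{sec:weak}

We now give the confidential message a second holder.

\begin{definition}
\label{def:model}
In the \emph{side-information model}, a transmitter holds an open message $W_1$ and a confidential message $W_2$. Receiver~2 and the eavesdropper observe $Y$ and $Z$ through $p(y,z|x)$. Receiver~1 observes an output with the same conditional law $p(z|x)$ as the eavesdropper. Receiver~1 holds $W_2$ and wants $W_1$, and Receiver~2 wants both messages. The leakage is $I(W_2;Z^n)$. The model is \emph{degraded} if $p(y,z|x)=p(y|x)p(z|y)$.
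\end{definition}

There is no feedback, so in the analysis Receiver~1 may be given $Z^n$ itself. Write $W=(W_1,W_2)$. If $P_e\to0$ and the leakage is $o(n)$, Fano's inequality gives
\begin{equation}
\label{eq:fano}
\begin{aligned}
nR_1&\le I(W_1;Z^n|W_2)+o(n)\le I(W;Z^n)+o(n),\\
nR_2&\le I(W_2;Y^n)-I(W_2;Z^n)+o(n)\le I(W;Y^n|Z^n)+o(n).
\end{aligned}
\end{equation}
For achievability we use a standard resolvability bound~\cite{Hayashi06}. It plays the role of the excess-rate lemmas of~\cite{Chia,ZBN}, and its proof is recalled in Appendix~\ref{app:lemmas}.

\begin{lemma}
\label{lem:cover}
Let $Q-X-Z$ be a Markov chain and let $Q^n$ be i.i.d. Draw $N$ codewords independently from $\prod_ip(x_i|Q_i)$. Let $\hat P$ be the output pmf when a uniformly chosen codeword is sent, and put $D_n=\Ex\,D(\hat P\|\prod_ip(z_i|Q_i))$.
\begin{enumerate}[i)]
\item If $\frac1n\log N\to R>I(X;Z|Q)$, then $D_n$ is exponentially small in $n$.
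\item If $Q$ is constant and $\log N=nI(X;Z)-\tau_n$ with $\tau_n/\sqrt n\to\infty$, then $D_n=O(\tau_n)$, and the codeword index can be decoded from $Z^n$ with vanishing expected error.
\end{enumerate}
\end{lemma}

\begin{theorem}
\label{th:weak}
For the degraded side-information model, $\mathcal C_{\rm w}$ is the set $\Rw$ of non-negative pairs such that, for some $p(x)$,
\begin{equation}
\label{eq:Rw}
R_1\le I(X;Z),\qquad R_2\le I(X;Y|Z).
\end{equation}
The same region is achieved with leakage at most $\ell_n$, for any sequence with $\ell_n/\sqrt n\to\infty$.
\end{theorem}

\begin{proof}
Let $X$ have the time-averaged input pmf of a code. Both bounds in \eqref{eq:Rw} are concave in $p(x)$, so
\begin{equation}
\label{eq:weakconv}
I(W;Z^n)\le nI(X;Z),\qquad I(W;Y^n|Z^n)\le nI(X;Y|Z).
\end{equation}
With \eqref{eq:fano}, this is the converse.

For achievability, an ordinary channel code suffices if either bound in \eqref{eq:Rw} is zero. Otherwise take rates satisfying \eqref{eq:Rw} strictly, and set $\tau_n=(\sqrt n\min\{\ell_n,n\})^{1/2}$. Then $\tau_n/\sqrt n\to\infty$ and $\tau_n=o(\min\{\ell_n,n\})$. Add a uniform dummy index $K$ such that the number $N$ of pairs $(w_1,k)$ satisfies $\log N=nI(X;Z)-\tau_n+O(1)$. Draw codewords $x^n(w_1,k,w_2)$ i.i.d.\ from $p(x)$.

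By Lemma~\ref{lem:cover}, Receiver~1 decodes $(W_1,K)$ from $(Z^n,W_2)$, and the expected leakage is at most $D_n=o(\ell_n)$. Receiver~2 decodes all indices because $I(X;Z)+R_2<I(X;Y)$. Markov's inequality gives one codebook with all these properties.
\end{proof}

\section{An Outer Bound under Strong Secrecy}
\label{sec:outer}

In this section $p(y,z|x)$ need not be degraded. Let $\Rs$ be the set of non-negative pairs such that
\begin{equation}
\label{eq:Rs}
R_1\le I(U,V,T;Z),\qquad R_2\le I(X;Y|U,Z)
\end{equation}
for some $p(u,v,t,x)p(y,z|x)$ with $|\mathcal T|\le|\mathcal Z|+1$ and
\begin{equation}
\label{eq:cons}
I(V;Z|U)=0,\qquad H(T|U,V,Z)=0.
\end{equation}

We need two elementary facts. First, if $\Prob(A\ne A')\le\delta\le1/2$, then
\begin{equation}
\label{eq:cont}
I(A;B|C)\le I(A';B|C)+h(\delta)+\delta\log|\mathcal B|.
\end{equation}
Indeed, with $E$ the indicator of $A\ne A'$, we have $I(A;B|A',C)\le H(E)+I(A;B|A',C,E)$, and only $E=1$ contributes to the last term.

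Second, let $\Zg$ be obtained from $Z^n$ by erasing each coordinate independently with probability $\gamma$. Mutual information is affine in the erasure probability of each single coordinate, so
\begin{equation}
\label{eq:area}
-\frac{d}{d\gamma}I(A;\Zg)=\sum_{i=1}^nI(A;Z_i|\Zg_{-i}).
\end{equation}
This is the identity behind the area theorem~\cite{AKB}. Conditioning on all other coordinates also appears in the erasure entropy of~\cite{VW}.

\begin{lemma}
\label{lem:main}
Consider stochastic encoders for which $W_1$ can be decoded from $(Z^n,W_2)$ with error probability at most $\epsilon_n$, where $0<\epsilon_n\to0$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\|P_{W_2Z^n}-P_{W_2}P_{Z^n}\|\to0$;
\item $I(W_2;Z^n)=O(\sqrt n)$, and $\beta:=\min_xp(z_0|x)>0$ for some output $z_0$.
\end{enumerate}
Then $I(W_2;Z^n)=o(n)$, and every limit point of $\frac1n\big(I(W;Z^n),I(W;Y^n|Z^n)\big)$ lies in $\Rs$.
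\end{lemma}

\begin{proof}
\emph{Choice of an Erasure Level:} We first find $\gamma=\gamma_n\to0$ and a deterministic decoder $d$ such that
\begin{equation}
\label{eq:hyp}
\epsilon_n':=\Prob\big(d(\Zg,W_2)\ne W_1\big)\to0,\qquad
\frac1n\sum_iI(W_2;Z_i|\Zg_{-i})\to0.
\end{equation}

In case (a), take $\gamma=0$. A maximal coupling for each value of $Z^n$ gives a variable $W_2'$, independent of $Z^n$, with $\Prob(W_2\ne W_2')\to0$. By \eqref{eq:cont}, $I(W_2;Z_i|Z_{-i})\to0$ uniformly in $i$, and $I(W_2;Z^n)=o(n)$.

In case (b), put $c_n=\min\{n^{1/4},(\frac\beta2\ln\frac1{\epsilon_n})^{1/2}\}$, which tends to infinity. Integrating \eqref{eq:area} over $[0,c_n/\sqrt n]$ shows that some $\gamma$ in this interval has
\[
\sum_iI(W_2;Z_i|\Zg_{-i})\le\frac{\sqrt n}{c_n}\,I(W_2;Z^n)=o(n).
\]
Let $d$ replace each erasure by $z_0$ and run the given decoder. That decoder then sees the memoryless channel $q(z|x)=(1-\gamma)p(z|x)+\gamma\mathbf 1\{z=z_0\}$, for which
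\[
\sum_{z:\,p(z|x)>0}\frac{q(z|x)^2}{p(z|x)}=1-\gamma^2+\frac{\gamma^2}{p(z_0|x)}\le1+\frac{\gamma^2}\beta .
\]
The likelihood ratio of the two channels over $n$ uses thus has second moment at most $e^{c_n^2/\beta}$. By the Cauchy--Schwarz inequality, $\epsilon_n'\le(\epsilon_ne^{c_n^2/\beta})^{1/2}\le\epsilon_n^{1/4}$. This proves \eqref{eq:hyp}.

\emph{Auxiliary Variables:} Put $U_i=\Zg_{-i}$ and $V=W_2$. For $z\in\mathcal Z$, let $g_i(z)$ be the output of $d$ when it is given $V$, the symbols $U_i$, and $z$ in position $i$. The map $g_i$ is determined by $(U_i,V)$. The erasure at position $i$ is independent of everything else, so
\[
\Prob(g_i(Z_i)\ne W_1)\le\epsilon:=\epsilon_n'/(1-\gamma).
\]
Order $\mathcal Z$. Let $T_i$ be the first $z$ with $g_i(z)=W_1$, and let $T_i=\bot$ if there is none. Since $(U_i,V,T_i)$ is a function of $(W,U_i)$, the chain $(U_i,V,T_i)-X_i-(Y_i,Z_i)$ is Markov.

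When $g_i(Z_i)=W_1$, the symbol $T_i$ is the first $z$ with $g_i(z)=g_i(Z_i)$, which can be computed from $(U_i,V,Z_i)$. Also $W_1=g_i(T_i)$ unless $T_i=\bot$, an event of probability at most $\epsilon$. Hence, for large $n$,
\begin{align}
H(T_i|U_i,V,Z_i)&\le h(\epsilon)+\epsilon\log(|\mathcal Z|+1),\label{eq:T1}\\
I(W_1;Z_i|U_i,V,T_i)&\le\epsilon\log|\mathcal Z|.\label{eq:T2}
\end{align}

\emph{Single-Letter Bounds:} We have
\begin{align}
I(W;Z^n)&\overset{\rm(i)}\le I(W;\Zg)+n\gamma\log|\mathcal Z|
\overset{\rm(ii)}\le\sum_iI(W,U_i;Z_i)+o(n)\nonumber\\
&\overset{\rm(iii)}\le\sum_iI(U_i,V,T_i;Z_i)+o(n).\label{eq:sl1}
\end{align}
Here (i) bounds $H(Z^n|\Zg)$. Step (ii) is the chain rule, because $U_i$ contains the first $i-1$ coordinates of $\Zg$ and $\Zg_i$ is a degraded version of $Z_i$. Step (iii) is \eqref{eq:T2}. Next, $U_i$ is a function of $Z^n$ and independent erasures, so
\begin{align}
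I(W;Y^n|Z^n)&\le H(Y^n|Z^n)-\sum_iH(Y_i|X_i,Z_i)\nonumber\\
&\le\sum_i\big[H(Y_i|U_i,Z_i)-H(Y_i|X_i,U_i,Z_i)\big]
=\sum_iI(X_i;Y_i|U_i,Z_i).\label{eq:sl2}
\end{align}
Choose a uniform time index and include it in $U$. By \eqref{eq:hyp}, \eqref{eq:T1}, \eqref{eq:sl1} and \eqref{eq:sl2}, the resulting pmf satisfies \eqref{eq:cons} up to $o(1)$, and the pair in the lemma satisfies \eqref{eq:Rs} up to $o(1)$.

\emph{Passage to the Limit:} Apply the support lemma~\cite[App.~C]{EK} twice. For each $u$, reduce $V$ to $|\mathcal X|+2$ values while preserving $p(x|u)$ and the values of $H(Z|V)$, $H(Z|V,T)$ and $H(T|V,Z)$ given $U=u$. Then reduce $U$ to $|\mathcal X|+3$ values while preserving $p(x)$, $H(Z|U,V,T)$, $I(X;Y|U,Z)$ and the two quantities in \eqref{eq:cons}. All four quantities in \eqref{eq:Rs} and \eqref{eq:cons} are unchanged. The pmfs now lie in a fixed compact set, so a convergent subsequence gives a pmf that satisfies the conditions exactly. This also shows that $\Rs$ is closed.
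\end{proof}

\begin{theorem}
\label{th:outer}
For every side-information model, $\mathcal C_{\rm s}\subseteq\Rs$. The bound remains valid if strong secrecy is relaxed to condition (a) or condition (b) of Lemma~\ref{lem:main}, and if Receiver~2 decodes only $W_2$.
\end{theorem}

\begin{proof}
Strong secrecy implies (a) by Pinsker's inequality. Now combine Lemma~\ref{lem:main} with \eqref{eq:fano}.
\end{proof}

We turn to the conjecture of~\cite{BL}. Let $C_Z$ be the capacity of $p(z|x)$. A sequence of reliable wiretap codes for $W_2$ is \emph{capacity-based} if it has a uniform dummy message $W_1$, of rate tending to $C_Z$, that can be decoded from $(Z^n,W_2)$ with vanishing error. Further randomization by the encoder is allowed. Call $p(z|x)$ \emph{exceptional} if two different input pmfs, each supported on pairwise non-confusable inputs, induce the same output pmf. A channel is not exceptional if its rows are linearly independent, or if its rows are distinct and its zero-error capacity is zero.

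\begin{corollary}
\label{cor:BL}
If $p(z|x)$ is not exceptional, then $(C_Z,R_2)\in\Rs$ implies $R_2=0$. Hence no capacity-based sequence of positive rate achieves strong secrecy, or even condition (a). If in addition some output is reachable from every input, every such sequence has $I(W_2;Z^n)/\sqrt n\to\infty$.
\end{corollary}

\begin{proof}
Since $C_Z\le I(U,V,T;Z)\le I(X;Z)\le C_Z$, we have $I(X;Z|U,V,T)=0$. A non-exceptional channel has distinct rows, so $X$ is a function of $(U,V,T)$. By \eqref{eq:cons} it is then a function of $(U,V,Z)$. Thus each $p(x|u,v)$ is supported on pairwise non-confusable inputs, and by \eqref{eq:cons} it induces the output pmf $p(z|u)$. As the channel is not exceptional, $p(x|u,v)=p(x|u)$. So $X$ is a function of $(U,Z)$, and $I(X;Y|U,Z)=0$. The other claims follow from Theorem~\ref{th:outer}, whose proof applies along any subsequence of blocklengths.
\end{proof}

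\emph{Example (Typewriter Model):} The conjecture needs some hypothesis on the channel. Let $Y=X\in\mathbb Z_4$, and let $Z$ equal $X$ or $X+1$ with equal probability. Then $C_Z=1$ and the secrecy capacity is $1$. Send $X_i=2W_{1,i}+W_{2,i}$, where $W_{1,i},W_{2,i}$ are message bits. Given $W_2$, the sequence $Z^n$ is uniform and determines $W_1$. This capacity-based code attains the secrecy capacity with zero leakage.

\section{Strong Secrecy for the Degraded Model}
\label{sec:strong}

\begin{theorem}
\label{th:strong}
For the degraded side-information model, $\mathcal C_{\rm s}=\Rs$.
\end{theorem}

\begin{proof}
Theorem~\ref{th:outer} is the converse. For achievability, fix a pmf satisfying \eqref{eq:cons} and put $Q=(U,V,T)$. By degradedness, $T$ is also a function of $(U,V,Y)$.

\emph{Rate Splitting:} Write $W_1=(W_{1a},W_{1b})$ and $W_2=(W_{2a},W_{2b})$, and let $K$ be a uniform dummy index. Choose rates with
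\begin{equation}
\label{eq:rates}
\begin{gathered}
R_{1a}<I(U;Z),\qquad R_{1b}<H(T|U,V),\qquad R_{2a}<I(V;Y|U),\\
R_K>I(X;Z|Q),\qquad R_{2b}+R_K<I(X;Y|Q).
\end{gathered}
\end{equation}
A part that cannot have positive rate is made constant, and its inequality is dropped. By \eqref{eq:cons}, $I(T;Y|U,V)=I(T;Z|U,V)=H(T|U,V)$, so
\begin{align*}
I(U;Z)+H(T|U,V)&=I(U,V,T;Z),\\
I(V;Y|U)+I(X;Y|Q)-I(X;Z|Q)&=I(X;Y|U)-I(X;Z|U)=I(X;Y|U,Z).
\end{align*}
Thus the rates \eqref{eq:rates} approach every pair in \eqref{eq:Rs}.

\emph{Codebook Generation and Random Binning:} Draw $u^n(w_{1a})$ i.i.d.\ from $p(u)$, and $v^n(w_{1a},w_{2a})$ conditionally i.i.d.\ from $p(v|u)$. Give every $t^n$ an independent uniform bin index $\phi(t^n)$ in the range of $W_{1b}$. For every possible $q^n$, draw $x^n(q^n,w_{2b},k)$ conditionally i.i.d.\ from $p(x|q)$.

\emph{Encoding:} The encoder looks up $u^n$ and $v^n$. It samples $T^n$ from $\prod_ip(t_i|u_i,v_i)$ conditioned on $\phi(T^n)=W_{1b}$, dropping the condition if that event has probability zero. It sends $x^n(Q^n,W_{2b},K)$.

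Compare this with the source experiment in which $T^n$ is sampled without conditioning and $W_{1b}$ is defined as $\phi(T^n)$. The two experiments differ only through the conditional pmf of $W_{1b}$ given $(U^n,V^n)$. Apply Lemma~\ref{lem:bin} with $A_1=T^n$, $B=(U^n,V^n)$ and small $\theta$, followed by Pinsker's inequality. Since $R_{1b}<H(T|U,V)$, the expected total variation between the experiments is exponentially small. The alphabets of $W_2$ and $Z^n$ have only exponential size, so both the error probabilities and the leakages differ by $o(1)$ in expectation. It therefore suffices to analyze the source experiment. Averaged over codebooks, it makes $(Q^n,X^n,Y^n,Z^n)$ i.i.d.

\emph{Decoding:} Both receivers find $W_{1a}$ by joint typicality. Receiver~1 holds $W_{2a}$, and Receiver~2 finds it by joint typicality given $u^n$. Each then computes $T^n$ symbol by symbol and obtains $W_{1b}=\phi(T^n)$. Finally Receiver~2 finds $(W_{2b},K)$ given $Q^n$. By \eqref{eq:rates} and the packing lemma~\cite[Lemma~3.1]{EK}, the expected error probability vanishes.

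\emph{Leakage:} For fixed codebooks,
\begin{align*}
I(W_2;Z^n)&\le I(W_2;Z^n|W_{1a})
\le\Ex\,D\Big(P_{Z^n|W_{1a},W_2}\Big\|\prod_ip(z_i|U_i)\Big)\\
&\le\Ex\,D\Big(P_{Z^n|W_{1a},W_2,T^n}\Big\|\prod_ip(z_i|Q_i)\Big).
\end{align*}
The last step uses convexity of the divergence and the identity $p(z|u)=\sum_tp(t|u,v)p(z|u,v,t)$, which is the first condition in \eqref{eq:cons}. By Lemma~\ref{lem:cover}, the average of the last expression over codebooks is exponentially small. Some choice of codebooks and binning therefore has vanishing error and vanishing leakage.
\end{proof}

\begin{corollary}
\label{cor:gap}
In the degraded model, suppose that $p(z|x)$ is not exceptional and that $I(X;Y)>I(X;Z)$ for some input pmf achieving $C_Z$. Then $\mathcal C_{\rm s}\subsetneq\mathcal C_{\rm w}$.
\end{corollary}

\begin{proof}
For that pmf, $(C_Z,I(X;Y|Z))$ lies in $\Rw$. By Corollary~\ref{cor:BL} it is not in $\Rs$.
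\end{proof}

\begin{remark}
\label{rem:CK}
If all inputs are pairwise confusable for $p(z|x)$, then \eqref{eq:cons} makes $T$ a function of $(U,V)$, and $\Rs$ becomes
\[
R_1\le I(U;Z),\qquad R_2\le I(X;Y|U)-I(X;Z|U).
\]
This is the region of Csisz\'ar and K\"orner~\cite{CK} for the same degraded channel with no side information. Under strong secrecy, the side information then brings no gain.
\end{remark}

\emph{Example (Erasure Model):} Let $Y=X$ be binary, and let $Z$ be $X$ erased with probability $1/2$. The bounds in Remark~\ref{rem:CK} are $\frac12I(U;X)$ and $\frac12H(X|U)$. Hence, within the non-negative quadrant,
\[
\mathcal C_{\rm w}=\{R_1\le\tfrac12,\ R_2\le\tfrac12\},\qquad
\mathcal C_{\rm s}=\{R_1+R_2\le\tfrac12\}.
\]
By Theorems~\ref{th:weak} and~\ref{th:outer}, the sum capacity is $1/2$ if the leakage must be $O(\sqrt n)$, and it is $1$ under any leakage budget $\ell_n$ with $\ell_n/\sqrt n\to\infty$.

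The separation transfers to two models from the literature.

\begin{corollary}
\label{cor:models}
Fix a degraded channel as in Definition~\ref{def:model}. Let $\mathcal R=\Rw$ under weak secrecy and $\mathcal R=\Rs$ under strong secrecy.
\begin{enumerate}[i)]
\item \emph{Two-multicast channel with a replicated message.} Neither receiver has side information, and both want both messages. A second transmitter holds $W_2$ and has a noiseless link with alphabet $\mathcal X$, seen only by Receiver~1. The capacity region is $\mathcal R$.
\item \emph{Individual secrecy with receiver side information~\cite{CKS,MSB}.} Receiver~$j$ wants $W_j$ and holds the other message, and both $I(W_1;Z^n)$ and $I(W_2;Z^n)$ are constrained. The capacity region is $\{(R_1,R_2):(R_1,R_2-R_1)\in\mathcal R\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
i) The link can deliver $W_2$. Conversely, a receiver holding $W_2$ can simulate the link.

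ii) For achievability, split $W_2=(W_2',W_2'')$ with $W_2'\in\set{M_1}$. Use a code of the side-information model with open message $W_1+W_2'\bmod M_1$ and confidential message $W_2''$. This pair is independent of $W_1$, and it is also independent of $W_2'$. So $I(W_1;Z^n)=0$ and $I(W_2;Z^n)=I(W_2'';Z^n)$.

For the converse, up to $o(n)$ terms, Fano's inequality and the two secrecy constraints give
\[
nR_1\le I(W;Z^n)\le\min\{nR_1,nR_2\},\qquad
nR_2\le I(W;Z^n)+I(W;Y^n|Z^n).
\]
Thus $I(W;Z^n)=nR_1+o(n)$ and $0\le n(R_2-R_1)\le I(W;Y^n|Z^n)+o(n)$. Now apply \eqref{eq:weakconv} or Lemma~\ref{lem:main}.
\end{proof}

\emph{Example (Layered Erasure Model):} One transmitter with a binary input holds $W_1,\dots,W_L$. For $k\le L$, Receiver~$k$ sees each input through an erasure channel that passes it with probability $k/L$. It holds $W_{k+1},\dots,W_L$ and wants $W_1,\dots,W_k$. For $k<L$, the tuple $(W_{k+1},\dots,W_L)$ must be kept secret from an eavesdropper with the same erasure probability as Receiver~$k$. This adds side information to the layered secrecy model of~\cite{Zou}.

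\begin{theorem}
\label{th:layer}
The sum capacity of the layered erasure model is $1$ under weak secrecy and $1/L$ under strong secrecy.
\end{theorem}

\begin{proof}
Use a uniform random codebook with $M_k=\lfloor2^{n/L-n^{2/3}}\rfloor$ for every $k$. Apply Lemma~\ref{lem:cover} to the subcodebooks with $W_{k+1},\dots,W_L$ fixed. All receivers decode, and all leakages are $O(n^{2/3})$. This gives sum rate $1$, which is optimal for a binary input. Sending $W_1$ alone gives $1/L$ with no leakage.

For the converse under strong secrecy, let $X^{[s]}$ be $X^n$ with each coordinate kept with probability $s$, let $W$ collect all messages, and define
\[
a(s)=\sum_iH(X_i|X^{[s]}_{-i}),\qquad b(s)=\sum_iH(X_i|X^{[s]}_{-i},W).
\]
Both functions are non-increasing, and $0\le b\le a\le n$. By \eqref{eq:area}, $I(W;X^n)=\int_0^1(a(s)-b(s))\,ds$.

Fix $1\le k<L$ and put $Z^n=X^{[k/L]}$. Position $i$ is erased with probability at least $1/L$, independently of $(W,Z_{-i})$. So $W_{\le k}$ can be decoded from $(Z_{-i},W_{>k})$ with error at most $LP_e$. By \eqref{eq:cont}, uniformly in $i$,
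\[
\tfrac kL\,I(W;X_i|Z_{-i})=I(W;Z_i|Z_{-i})\le I(W_{>k};Z^n)+h(LP_e)+LP_e\log3\to0 .
\]
Hence $a(k/L)-b(k/L)=o(n)$ for $1\le k<L$, and
\[
I(W;X^n)\le\frac1L\sum_{k=1}^L\Big[a\Big(\frac{k-1}L\Big)-b\Big(\frac kL\Big)\Big]
=\frac{a(0)-b(1)}L+o(n)\le\frac nL+o(n).
\]
Fano's inequality at Receiver~$L$ completes the proof.
\end{proof}

\begin{remark}
By Theorem~\ref{th:free}, secret keys of arbitrarily small rate recover the weak secrecy region in all these examples. The examples rely on a holder of the confidential message who has no channel advantage over the eavesdropper, as happens when the eavesdropper taps that holder's line. They also use at least two messages. We do not know whether the two capacities can differ when a single message, held by several transmitters, is the only traffic.
\end{remark}

\appendices

\section{Proofs of Lemmas~\ref{lem:bin} and~\ref{lem:cover}}
\label{app:lemmas}

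Both proofs use the following inequality, valid for $x_l\ge0$ and $0<\theta\le1$:
\begin{equation}
\label{eq:theta}
\ln\Big(1+\sum_lx_l\Big)\le\frac1\theta\ln\Big(1+\sum_lx_l^\theta\Big)\le\frac1\theta\sum_lx_l^\theta .
\end{equation}

\emph{Lemma~\ref{lem:bin}:} Write $A=(A_1,\dots,A_J)$, and let $A'$ be a conditionally independent copy of $A$ given $B$. The conditional entropy in \eqref{eq:bin} equals
\[
-\Ex\log\Prob\big(\phi_j(A_j')=\phi_j(A_j)\text{ for all }j\ \big|\ A,B,\phi\big).
\]
Split the inner event according to $\mathcal I=\{j:A_j'=A_j\}$. Its probability, averaged over $\phi$, is at most $\sum_{\mathcal I}p(A_{\mathcal I}|B)/N_{\mathcal I^c}$. By Jensen's inequality, the left side of \eqref{eq:bin} is at most
\[
\Ex\log\Big(1+\sum_{\mathcal I\ne\emptyset}N_{\mathcal I}\,p(A_{\mathcal I}|B)\Big).
\]
Now use \eqref{eq:theta}.

\emph{Lemma~\ref{lem:cover}:} Let $\imath=\sum_i\log\frac{p(Z_i|X_i)}{p(Z_i|Q_i)}$ for an i.i.d.\ triple $(Q^n,X^n,Z^n)$. By symmetry we may assume that the first codeword is sent. Each other codeword contributes a likelihood ratio of mean one, so Jensen's inequality gives $D_n\le\Ex\log(1+2^\imath/N)$.

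For i), use \eqref{eq:theta} and the fact that $\frac1{n\theta}\log\Ex\,2^{\theta\imath}$ does not depend on $n$ and tends to $I(X;Z|Q)$ as $\theta\to0$. For ii), $\imath$ has variance $O(n)$, so
\[
D_n\le1+\Ex(\imath-\log N)^+\le1+\tau_n+O(\sqrt n).
\]
Threshold decoding has expected error at most $\Prob(\imath\le\log N+\tau_n/2)+2^{-\tau_n/2}$, which vanishes by Chebyshev's inequality. \hfill$\square$

\section{Proof of Theorem~\ref{th:free}}
\label{app:free}

Let $(R_1,\dots,R_J)$ be achievable under weak secrecy. Take a code of length $m$ from an achieving sequence, call it the \emph{inner code}, and denote its messages by $A_j\in\set{M_j}$. Its error probability is at most $\epsilon$ and its leakages are at most $m\delta$, where $\epsilon,\delta>0$ tend to zero as $m\to\infty$. Put
\[
\eta=h(4\epsilon)+4\epsilon,\qquad\Delta=m\delta+\eta\sum_j\log M_j+1 .
\]
Then $\Delta/m\to0$. Fix $m$ large enough that $\epsilon\le1/8$ and $\eta<1$. A Hamming ball of radius $4\epsilon k$ in $\set M^k$ has at most $M^{\eta k}$ words, for all $M$ and $k$.

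\emph{Codebook Generation:} The inner code will be used $k+k'$ times, where $k'=\lceil\eta k/(1-\eta)\rceil$. For a confidential message, let $k_j=\lfloor k(1-\Delta/\log M_j)\rfloor$ if $\log M_j>\Delta$, and $k_j=0$ otherwise. For the other messages let $k_j=k$. For each $j$, independently:
\begin{enumerate}[i)]
\item Draw a uniform bijection from $\set{M_j}^k$ to $\set{M_j}^{k_j}\times\set{M_j}^{k-k_j}$. Its first component $\phi_j$ satisfies the hypothesis of Lemma~\ref{lem:bin} with $N_j=M_j^{k_j}$.
\item Greedily color $\set{M_j}^k$ with at most $M_j^{\eta k}$ colors, so that distinct words within distance $4\epsilon k$ have different colors.
\item Greedily assign to the colors words of $\set{M_j}^{k'}$ at pairwise distance greater than $4\epsilon k'$. This is possible because $(1-\eta)k'\ge\eta k$.
\item Draw a uniform dither in $\set{M_j}^{k'}$.
\end{enumerate}
All these objects are public.

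\emph{Encoding:} The new message is $W_j\in\set{M_j}^{k_j}$. Let $K_j$ be uniform on $\set{M_j}^{k-k_j}$. It is private randomness if there is one holder and a shared key otherwise, and it is trivial if $W_j$ is not confidential. Every holder computes the preimage $A_j^k$ of $(W_j,K_j)$ and its color $F_j$.

In the first phase, the nodes run the inner code $k$ times on the messages $A_j^k$. In the second phase, they run it $k'$ times on the word assigned to $F_j$ plus the dither, modulo $M_j$. Every run uses fresh private randomness.

\emph{Decoding and Error Probability:} For any bijections, the inner messages of the first phase are independent and uniform. Averaged over the dithers, so are those of the second phase. By Hoeffding's inequality, with probability tending to one as $k\to\infty$, at most a fraction $2\epsilon$ of the runs in each phase contain an error. A destination then recovers $F_j$ from the second phase. It finds $A_j^k$ as the unique word of that color within distance $2\epsilon k$ of its first-phase estimate, and outputs $\phi_j(A_j^k)$. Fix dithers for which the probability of failing to recover the words $A_j^k$ is at most its average. This choice does not depend on the bijections.

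\emph{Leakage:} Fix a constraint $(\mathcal S,\mathcal G,Z)$, and drop from $\mathcal S$ the constant messages, those with $k_j=0$. Let $B=(Z^m,A_{\mathcal G})$ be the adversary's view in one run, and let $F=(F_1,\dots,F_J)$ have alphabet $\mathcal F$. The first-phase observation and $(W_{\mathcal G},K_{\mathcal G})$ are functions of $B^k$. The second phase depends on the first only through $F$. So the leakage is at most $I(W_{\mathcal S};B^k,F)$. The triple $(A^k,B^k,F)$ is independent of the bijections, and Lemma~\ref{lem:bin} bounds the average of this quantity.

For nonempty $\mathcal I\subseteq\mathcal S$, we have $H(A_{\mathcal I}|B)\ge\sum_{j\in\mathcal I}\log M_j-m\delta$. The choice of $\Delta$ therefore gives
\begin{equation}
\label{eq:margin}
\log(N_{\mathcal I}|\mathcal F|)\le k\big(H(A_{\mathcal I}|B)-1\big).
\end{equation}
Note that $p(a|b,f)\le p(a|b)/p(f|b)$ and $\Ex[1/p(F|B^k)]\le|\mathcal F|$. For $\theta\le1/2$, the Cauchy--Schwarz and Jensen inequalities give
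\[
N_{\mathcal I}^\theta\,\Ex\big[p(A_{\mathcal I}^k|B^k,F)^\theta\big]
\le(N_{\mathcal I}|\mathcal F|)^\theta\Big(\Ex\big[p(A_{\mathcal I}|B)^{2\theta}\big]\Big)^{k/2}.
\]
As $\theta\to0$, we have $-\frac1{2\theta}\log\Ex[p(A_{\mathcal I}|B)^{2\theta}]\to H(A_{\mathcal I}|B)$. By \eqref{eq:margin}, the right side above is at most $2^{-\theta k/2}$ for a small $\theta$ independent of $k$. The expected sum of all leakages is thus exponentially small in $k$, and we fix bijections that do at least as well as the average.

\emph{Rates:} Blocklengths not of the form $m(k+k')$ are filled with a bounded number of fixed inputs. As $k\to\infty$, the rate of $W_j$ tends to $(1-\eta)(\log M_j-\Delta)^+/m$ if it is confidential, and to $(1-\eta)(\log M_j)/m$ otherwise. The limiting rate of $K_j$ is at most $\Delta/m$. As $m\to\infty$, the message rates tend to $R_j$ and the rates of the $K_j$ tend to zero. This proves both statements. \hfill$\square$

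\end{document}
```

Correction to the display in Lemma 1: `N_{\mathcal I}^\the` should read `N_{\mathcal I}^\theta`.
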